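\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\HSBM}{HSBM}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Uniqueness of belief propagation fixed points on hypertrees\\ over a symmetric binary alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
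\maketitle

\begin{abstract}
We study broadcasting on $r$-uniform Poisson hypertrees on both sides of the Kesten--Stigum threshold. For assortative models with $r=3,4$, at every degree, we prove that belief propagation has at most one non-trivial fixed point, and that arbitrarily weak side information makes the boundary irrelevant. The same holds for $r=3$ in part of the disassortative range, and for $r\le5$ when the interaction is weak. Boundary irrelevance fails for every $r\ge6$, and for $r=6$ two non-trivial fixed points coexist above the threshold. As a consequence of uniqueness, we determine the optimal accuracy of community detection in the corresponding hypergraph stochastic block models at every signal-to-noise ratio above the threshold, and we approach it in polynomial time.

The proof shows that every non-trivial fixed point is linearly stable, by constructing a supersolution in the less-noisy preorder. Uniqueness then follows by continuation in the degree.
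\end{abstract}

\section{Introduction}

\subsection{Broadcasting on hypertrees}
Fix $r\ge3$, $d\ge0$ and a non-zero $\lambda\in(-\frac1{2^{r-1}-1},1)$. In the special broadcasting on hypertrees (BOHT) model \cite{GP23a,Gu26}, each vertex of a rooted $r$-uniform hypertree has $\Pois(d)$ downward hyperedges. The root $\rho$ gets a uniform label $\sigma_\rho\in\{\pm1\}$. Independently across the hyperedges below a vertex with label $x$, the children get labels $y_1,\dots,y_{r-1}$ with probability
\[
B(y_1,\dots,y_{r-1}\mid x)=\lambda\one\{y_1=\dots=y_{r-1}=x\}+(1-\lambda)2^{1-r}.
\]
The model is \emph{assortative} if $\lambda>0$. A \emph{survey} is a binary memoryless symmetric (BMS) channel $S$ through which every label $\sigma_u$ is observed independently; we call the outcome $\omega_u$. Information about the root evolves by the belief propagation (BP) operator
\begin{equation}\label{eq:bp}
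\BP_{d,S}(P)=S\star\bE_{b\sim\Pois(d)}\big(P^{\times(r-1)}\circ B\big)^{\star b}
\end{equation}
on BMS channels, where $\star$ denotes conditionally independent observation. We write $\BP_d$ when $S$ is trivial.

The reconstruction problem asks whether $\BP_d$ has a non-trivial fixed point. It does above the Kesten--Stigum (KS) threshold $(r-1)d\lambda^2=1$. The converse was proved for assortative models with $r=3,4$ by Gu and Polyanskiy \cite{GP23a}, for $r\le6$ at large degree by Gu and Pandey \cite{GP24}, and for $r=3,4$ and all $\lambda$ by Gu \cite{Gu26}. On ordinary trees it is now also known for the three-state and the ferromagnetic four-state Potts models \cite{OAI3,OAI4}.

These results locate the point at which inference becomes possible. How well one can infer beyond that point depends on \emph{how many} fixed points there are. An algorithm starts from a crude estimate and reaches the least informative non-trivial fixed point, while the upper bound on accuracy comes from the most informative one. The cavity method predicts that the two can differ even when the KS threshold is tight \cite{RSZ19}. The version of this question with a survey is \emph{boundary irrelevance} \cite{KMS16,ACGP21}, which is the property
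\[
\lim_{k\to\infty} I(\sigma_\rho;\sigma_{L_k}\mid T_k,\omega_{T_k})=0 .
\]
Here $T_k$ is the hypertree up to depth $k$ and $L_k$ is its last level.

For $r=2$, uniqueness and boundary irrelevance were proved at large signal-to-noise ratio in \cite{MNS16,ACGP21} and in general by Yu and Polyanskiy \cite{YP24}. Partial results for Potts models are in \cite{GP23b}. We know of no earlier uniqueness theorem above the KS threshold for $r\ge3$. Our main result is the following.

\begin{theorem}[Uniqueness and boundary irrelevance]\label{thm:main}
There is an absolute constant $\lambda_0>0$ with the following property. Suppose that
\begin{enumerate}[label=(\roman*),nosep]
\item $r=3$ and $\lambda\ge-\frac17$, or
\item $r=4$ and $\lambda>0$, or
\item $r\in\{4,5\}$ and $|\lambda|\le\lambda_0$.
\end{enumerate}
Then the following hold for every $d\ge0$.
\begin{enumerate}[label=(\alph*),nosep]
\item For every non-trivial survey $S$, the operator $\BP_{d,S}$ has exactly one fixed point. It attracts every BMS channel, and boundary irrelevance holds.
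\item If $(r-1)d\lambda^2>1$, then $\BP_d$ has exactly one non-trivial fixed point $P^*_d$. It is continuous in $d$ and attracts every non-trivial BMS channel. If $(r-1)d\lambda^2\le1$, there is no non-trivial fixed point.
\end{enumerate}
\end{theorem}

The last sentence of (b) is known \cite{GP23a,GP24,Gu26}, and we obtain it as a by-product. The bound $r\le5$ cannot be improved.

\begin{theorem}[Non-uniqueness]\label{thm:six}
For every $r\ge6$ there is an interval $\Gamma_r\subset(0,\infty)$ of positive length such that, if $|\lambda|$ is small enough and $(r-1)d\lambda^2\in\Gamma_r$, boundary irrelevance fails for all sufficiently weak erasure surveys. One can take $\Gamma_6=[1.121,1.14]$, and there $\BP_d$ has at least two non-trivial fixed points.
\end{theorem}

Thus, for weak interactions, boundary irrelevance holds at all degrees if and only if $r\le5$. The case $r=6$ is the notable one, because there the KS threshold is tight \cite{GP24}. It is a rigorous instance of the coexistence of non-trivial fixed points that underlies the hybrid-hard phases of \cite{RSZ19}. We do not settle the remaining disassortative range for $r=3,4$, nor $r=5$ with $|\lambda|>\lambda_0$; see Section~\ref{sec:disc}.

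\subsection{Applications}
\paragraph{Optimal recovery for the hypergraph stochastic block model}
In $\HSBM(n,r,a,b)$, the $n$ vertices get independent uniform labels $\sigma_v\in\{\pm1\}$. Each $r$-set is a hyperedge independently, with probability $a/\binom n{r-1}$ if it is monochromatic and $b/\binom n{r-1}$ otherwise. The associated BOHT parameters are
\[
d=\frac{a+(2^{r-1}-1)b}{2^{r-1}},\qquad \lambda=\frac{a-b}{a+(2^{r-1}-1)b}.
\]
For $\tau\in\{\pm1\}^n$ let $\ov(\tau)=\frac1n\sum_v\tau_v\sigma_v$. Above the KS threshold, efficient algorithms achieve $|\ov|$ bounded away from zero \cite{PZ21,SZ22}. We find the best possible value.

\begin{theorem}[Optimal recovery]\label{thm:hsbm}
Suppose that $(r,\lambda)$ is as in Theorem~\ref{thm:main} and $(r-1)d\lambda^2>1$. Let $\ov^*=\bE|X|$, where $X$ is the posterior mean of a uniform bit observed through $P^*_d$. Then every estimator $\hat\sigma$ satisfies $\limsup_n\bE|\ov(\hat\sigma)|\le\ov^*$. For every $\epsilon>0$, some polynomial-time estimator satisfies $\liminf_n\bE|\ov(\hat\sigma)|\ge\ov^*-\epsilon$.
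\end{theorem}

In particular, for $r=3,4$ and all $a>b>0$, there is no gap between the accuracy that is statistically possible and the accuracy that is computationally possible.

\subsection{Our method}
\paragraph{Previous methods}
Yu and Polyanskiy \cite{YP24} compare two ways of adding noise to the BP operator: flipping each input independently, and flipping the output. For $r=2$ the first loses less information, by the stringy tree lemma of \cite{EKPS00}, and this forces uniqueness. Their comparison extends to $r=3$, $\lambda>0$, where a hyperedge is an Ising star with a hidden centre. It breaks down at a hyperedge when $r\ge4$ and $\lambda$ is small, or when $\lambda<0$, because the hyperedge then responds superlinearly to its inputs.

Gu \cite{Gu26} meets the same superlinearity at the trivial fixed point. He offsets it by the concavity of the Poisson $\star$-power, using erasure channels as upper bounds in the less-noisy preorder. An upper bound of this kind can show that a fixed point is trivial, but it cannot identify two non-trivial ones.

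\paragraph{Our method}
We take the noise perturbation from \cite{YP24} and the idea of offsetting from \cite{Gu26}, and we apply them at an unknown fixed point $W$. We encode a channel by its $\chi^2$-information as a function of the prior. The derivative of BP then becomes a positive operator $T$ on functions of the prior, and the noise perturbation becomes a function $A_W$.

Under $T$, the function $A_W$ has an excess at the hyperedges and a gain at the vertex. We show that the gain is smallest at the uniform prior. There a Fourier formula bounds it from below in terms of the $\chi^2$-capacity of $W$. If the excess is at most the response of a hyperedge to a smaller constant $\kappa$, then $A_W-\kappa$ is a strict supersolution for $T$, and $W$ is stable. This reduces the problem to an inequality about a single hyperedge. Once all fixed points are stable, their number cannot change with $d$, and at $d=0$ there is one.

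\subsection{Organization}
Section~\ref{sec:prelim} linearizes the BP operator. Section~\ref{sec:stab} gives a criterion for stability, and Section~\ref{sec:uniq} deduces uniqueness from it. Section~\ref{sec:special} verifies the criterion and proves Theorems~\ref{thm:main} and~\ref{thm:six}. Section~\ref{sec:app} proves Theorem~\ref{thm:hsbm}, and Section~\ref{sec:disc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Information channels}
We identify a BMS channel $P$ with the law of the posterior mean $X\in[-1,1]$ of a uniform input $\sigma$; see \cite{RU08}. This law is symmetric, and given $\sigma$ the variable $X$ has law $(1+\sigma x)P(dx)$. The set $\cP$ of symmetric laws on $[-1,1]$ is convex and weakly compact, and all limits of channels are weak limits. The trivial channel $0$ has $X=0$, and $\Id$ has $X=\pm1$. We write $\phi P$ for the law of $\phi X$, and $q(P)=\bE X^2$ for the $\chi^2$-capacity.

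Let $x\oplus x'=\frac{x+x'}{1+xx'}$. Then $P\star P'$ is the law of $X\oplus X'$ under $P\otimes P'$ reweighted by $1+XX'$. This operation is continuous. For $|y|<1$ define
\[
\Phi_P(y)=\bE\frac{X^2}{1+yX}=\bE\frac{X^2}{1-y^2X^2},\qquad
A_P(y)=\frac12\,\partial_\phi\Phi_{\phi P}(y)\Big|_{\phi=1}=\bE\frac{X^2}{(1-y^2X^2)^2}.
\]
The Taylor coefficients of $\Phi_P$ are the even moments of $P$. Hence, for any $0<c<1$, the distance $\sup_{|y|\le c}|\Phi_P-\Phi_{P'}|$ metrizes $\cP$.

Write $P\preceq P'$ if $\Phi_P\le\Phi_{P'}$ pointwise. This is the less-noisy preorder (\cite{MP18}, \cite[Section 2.2]{Gu26}), although we need only the definition. Let $B_s$ be the channel with $X=\pm\sqrt s$. By Jensen's inequality,
\begin{equation}\label{eq:bsc}
0\preceq B_s\preceq P\preceq\Id\qquad\text{whenever } s\le q(P).
\end{equation}

Suppose that a channel has density $\alpha+\sigma\beta$ with respect to a reference probability measure. Its posterior mean is $\theta=\beta/\alpha$, and $\Phi(y)=\bE[\beta^2/(\alpha+y\beta)]$, with expectation under the reference measure. Consider a perturbation $(\dot\alpha,\dot\beta)$ such that the joint law is invariant under $(\beta,\dot\beta)\mapsto(-\beta,-\dot\beta)$. With $g=\theta/(1+y\theta)$, the first variation of $\Phi$ is given by
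\begin{equation}\label{eq:var}
\tfrac12\dot\Phi(y)=\tfrac12\bE\big[\dot\beta(2g-yg^2)-\dot\alpha g^2\big]
=2\int_0^1K_y(t)\,\bE\big[\one\{\theta>t\}(\dot\beta-t\dot\alpha)\big]dt,
\end{equation}
where
\[
K_y(t)=\frac{(1+yt)^{-3}+(1-yt)^{-3}}2=\frac{1+3y^2t^2}{(1-y^2t^2)^3}.
\]
The second equality in \eqref{eq:var} follows from $2g-yg^2=\int_0^\theta2(1+yt)^{-3}dt$ and $g^2=\int_0^\theta 2t(1+yt)^{-3}dt$. The kernel $K_y$ is convex and non-decreasing on $[0,1]$, with $K_y(0)=1$ and $K_y(\frac13)\le\frac{243}{128}<1.9$.

\subsection{The linearized BP operator}
Put $m=r-1$. Let $s_0(x)$ and $s_1(x)$ be the even and odd parts of $\prod_{j\le m}(1+x_j)$. The hyperedge channel $H(P)=P^{\times m}\circ B$ has density $\alpha+\sigma\beta$ with respect to $P^{\otimes m}$, where
\[
\alpha=1-\lambda+\lambda s_0,\qquad\beta=\lambda s_1 .
\]
Its posterior mean $\theta$ satisfies
\begin{equation}\label{eq:odds}
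\frac{1+\theta}{1-\theta}=\frac{1-\lambda+\lambda\prod_j(1+x_j)}{1-\lambda+\lambda\prod_j(1-x_j)},
\qquad|\theta|\le\theta_*:=\frac{2^{m-1}|\lambda|}{1+(2^{m-1}-1)\lambda}<1 .
\end{equation}
Let $I=[-\theta_*,\theta_*]$.

For $X\sim P$ and $|D_1|<D_0$, expanding the square gives
\begin{equation}\label{eq:basic}
\bE\frac{(b_0+b_1X)^2}{D_0+D_1X}=\frac{b_0^2}{D_0}+\frac{(b_1D_0-b_0D_1)^2}{D_0^3}\,\Phi_P\Big(\frac{D_1}{D_0}\Big).
\end{equation}
We apply this at a vertex and at a hyperedge. At a vertex it gives
\begin{equation}\label{eq:V}
\Phi_{W\star P}=\Phi_W+V_W\Phi_P,\qquad V_Wf(y):=\bE_{X\sim W}\Big[\frac{(1-X^2)^2}{(1+yX)^3}f(y\oplus X)\Big],
\end{equation}
where the integrand is zero if $|X|=1$. Direct substitution shows that $V_WV_{W'}=V_{W\star W'}$.

At a hyperedge, let $m-1$ inputs $x'$ have law $P$ and let the last one have law $P'$. By \eqref{eq:basic}, the function $\Phi$ of the output is $U_P\Phi_{P'}$ plus a term that does not depend on $P'$, where
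\[
U_Pf(y):=\bE_{x'}\Big[\frac{\Delta(x')^2}{\alpha(x',y)^3}f\big(\theta(x',y)\big)\Big],\qquad
\Delta(x')=\lambda\Big((1-\lambda)s_0(x',0)+\lambda\prod_j(1-x_j'^2)\Big).
\]
This operator uses only the values of $f$ on $I$. We have $\alpha(x',y)=\alpha(x',0)+y\beta(x',0)$, so symmetry and convexity give
\begin{equation}\label{eq:U1}
U_P1(y)\ge\bE\big[\Delta(x')^2/\alpha(x',0)^3\big].
\end{equation}

Define the positive operator $T_P=md\,V_{\BP_{d,S}(P)}U_P$. For $P_0,P_1\in\cP$, put $P_t=(1-t)P_0+tP_1$. Differentiate $\Phi_{\BP_{d,S}(P_t)}$ in $t$. The $m$ inputs of a hyperedge contribute $mU_{P_t}$. The Poisson mixture contributes $dV_{\BP_{d,S}(P_t)}$, because $\bE[bF(b-1)]=d\,\bE F(b)$ for $b\sim\Pois(d)$. Therefore
\begin{equation}\label{eq:mvt}
\Phi_{\BP_{d,S}(P_1)}-\Phi_{\BP_{d,S}(P_0)}=\int_0^1T_{P_t}(\Phi_{P_1}-\Phi_{P_0})\,dt .
\end{equation}
In particular, BP preserves $\preceq$.

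The channel $\BP_{d,S}(P)$ is continuous in $(P,d,S)$. For fixed $f\in C(I)$, so is $T_Pf\in C(I)$, because the integrands above are continuous on compact sets. When $S$ and $P$ are trivial, $T_P1=md\lambda^2$.

\section{Stability of fixed points}\label{sec:stab}

\begin{definition}
A fixed point $W$ of $\BP_{d,S}$ is \emph{stable} if $T_Wu\le cu$ on $I$ for some strictly positive $u\in C(I)$ and some $c<1$.
\end{definition}

\subsection{The gain at a vertex}

\begin{lemma}\label{lem:gain}
Let $H$ be a BMS channel supported in $I$. Let $W=S\star\bE_{b\sim\Pois(d)}H^{\star b}$ and suppose that $q=q(W)>0$. Put $R=A_W-dV_WA_H$.
\begin{enumerate}[label=(\roman*),nosep]
\item $R(y)\ge R(0)>0$ for all $|y|<1$.
\item If $\theta_*^2\le\frac12$, then $R(0)\ge(\frac12-\theta_*^2)q^2+\frac16q^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\cC$ be the cone of functions $y\mapsto\int(1+yt)^{-3}\nu(dt)$, with $\nu$ a finite symmetric measure on $[-1,1]$. These are the mixtures of the functions $y\mapsto K_y(t)$. Every non-zero $f\in\cC$ satisfies $f(y)\ge f(0)>0$. The operator $V_H$ preserves $\cC$, because it maps $(1+yt)^{-3}$ to
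\[
\bE_{\theta\sim H}\Big[\frac{(1-\theta^2)^2}{(1+t\theta)^3}\big(1+y(t\oplus\theta)\big)^{-3}\Big].
\]
By \eqref{eq:var} with $\dot\alpha=0$ and $\dot\beta=X$, we have $A_S\in\cC$.

The channel $P\star H$ has $\alpha=1+X\theta$ and $\beta=X+\theta$. Scaling its output gives $(\dot\alpha,\dot\beta)=(0,\beta)$, and scaling both inputs gives $(2X\theta,\beta)$. By \eqref{eq:var} and \eqref{eq:V},
\[
\Pi_P:=A_{P\star H}-V_HA_P-V_PA_H=4\int_0^1tK_y(t)\,\bE\big[X\theta\,\one\{X\oplus\theta>t\}\big]dt .
\]
Given $|X|$ and $|\theta|$, the value $|X\oplus\theta|$ is larger when the two signs agree. So the expectation is non-negative and $\Pi_P\in\cC$. Moreover, $\Pi_H\neq0$ if $H$ is non-trivial. This is the infinitesimal form of the stringy tree lemma \cite{EKPS00,YP24}.

Let $W_b=S\star H^{\star b}$ and $R_b=A_{W_b}-bV_{W_{b-1}}A_H$, with $R_0=A_S$. Then $R_{b+1}=V_HR_b+\Pi_{W_b}$, so every $R_b$ lies in $\cC$. Also $R=\bE_{b\sim\Pois(d)}R_b$. If $S$ is non-trivial, then $R_0\neq0$. Otherwise $q>0$ forces $d>0$ and $H\neq0$, and then $R_2\neq0$. This proves (i).

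(ii) Write $R(0)=q-J-J'$, where $J=dV_W\Phi_H(0)$ and $J'=dV_W(A_H-\Phi_H)(0)$.

To bound $J$ we use the Fourier transform
\[
\hat P(\omega)=\bE\big[\sqrt{1-X^2}\cos(\omega\artanh X)\big]\in[-1,1].
\]
It is multiplicative under $\star$, since $(1+xx')\sqrt{1-(x\oplus x')^2}=\sqrt{1-x^2}\sqrt{1-x'^2}$. The probability measure $\pi(d\omega)=\frac12\sech(\pi\omega/2)\,d\omega$ has characteristic function $\sech$. Hence
\begin{equation}\label{eq:fourier}
1-q=\int\hat W\,d\pi,\qquad \hat W=\hat Se^{-\eta},\qquad\eta=d(1-\hat H)\ge0 .
\end{equation}
By \eqref{eq:V}, $J$ is $d$ times the derivative of $q(W)$ in $d$, with $H$ and $S$ fixed. So $J=\int\eta\hat Se^{-\eta}d\pi$.

Take $z\in[0.3,1]$ and put $c=\log(1/z)-1$, so that $c\le z$. If $\eta\ge c$, then $(\eta-c)e^{-\eta}\le e^{-c-1}=z$. If $0\le\eta<c$, then $(c-\eta)e^{-\eta}\le c\le z$. In both cases $(\eta-c)\hat Se^{-\eta}\le z$. Integrating gives
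\[
J\le\big(\log(1/z)-1\big)(1-q)+z .
\]
For $q\le0.7$, take $z=1-q$ to get
\[
q-J\ge q+(1-q)\log(1-q)=\sum_{k\ge2}\frac{q^k}{k(k-1)}\ge\frac{q^2}2+\frac{q^3}6 .
\]
For $q\ge0.7$, take $z=0.3$. The resulting lower bound on $q-J$ is linear in $q$. It dominates the convex function $\frac{q^2}2+\frac{q^3}6$ at $q=0.7$, and also at $q=1$, where it equals $0.7$. So $q-J\ge\frac{q^2}2+\frac{q^3}6$ for all $q$.

To bound $J'$, put $Q=d\,q(H)$. Since $\theta_*^2\le\frac12$, we have $(1-X^2\theta^2)^2\ge1-X^2$. Therefore
\[
J'=d\,\bE\frac{(1-X^2)^2X^2\theta^4}{(1-X^2\theta^2)^2}\le\theta_*^2Q\,\bE[X^2(1-X^2)]\le\theta_*^2Q\,q(1-q).
\]
Let $Z$ be the sum of the posterior means of the $\Pois(d)$ copies of $H$. Given the input $\sigma$, it has mean $\sigma Q$ and variance $Q$. By the Cauchy--Schwarz inequality, $q\ge(\bE\sigma Z)^2/\bE Z^2=Q/(1+Q)$. Thus $Q(1-q)\le q$ and $J'\le\theta_*^2q^2$.
\end{proof}

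\subsection{The excess at a hyperedge}
For $W\in\cP$ define the \emph{excess}
\[
\cE_W=mU_WA_W-A_{H(W)} .
\]
The first term is half the variation of $\Phi_{H(W)}$ when all inputs are scaled, and the second is half its variation when the output is scaled. With $\cD=\sum_jx_j\partial_j$, the excess is therefore given by \eqref{eq:var} with
\begin{equation}\label{eq:excess}
\dot\alpha=\lambda\cD s_0,\qquad\dot\beta=\lambda(\cD s_1-s_1).
\end{equation}

\begin{definition}\label{def:adm}
The pair $(r,\lambda)$ is \emph{admissible} if for every $W\in\cP$ with $q=q(W)>0$ there is $\kappa\ge0$ such that $\cE_W\le\kappa\,mU_W1$ on $(-1,1)$, and either $\kappa=0$ or
\[
\theta_*^2\le\tfrac12\quad\text{and}\quad\kappa<(\tfrac12-\theta_*^2)q^2+\tfrac16q^3 .
\]
\end{definition}

This condition involves neither $d$ nor $S$.

\begin{proposition}\label{prop:stable}
If $(r,\lambda)$ is admissible, then for all $d$ and $S$, every non-trivial fixed point of $\BP_{d,S}$ is stable.
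\end{proposition}

\begin{proof}
Let $W$ be such a fixed point. Apply Lemma~\ref{lem:gain} with $H=H(W)$, and take $\kappa$ from Definition~\ref{def:adm}. Then $\delta:=R(0)-\kappa>0$. Put $u=A_W-\kappa$. This function is continuous on $I$, and $u\ge R-\kappa\ge\delta$. Moreover,
\[
T_Wu=dV_W\big(A_H+\cE_W-\kappa\,mU_W1\big)\le dV_WA_H=A_W-R\le u-\delta .
\]
As $u$ is bounded on $I$, this proves stability.
\end{proof}

\section{From stability to uniqueness}\label{sec:uniq}

\begin{lemma}[Persistence]\label{lem:persist}
Let $W$ be a stable fixed point of $\BP_{d_0,S_0}$. Then $W$ has arbitrarily small neighbourhoods $N$ such that, for all $(d,S)$ close enough to $(d_0,S_0)$, the operator $\BP_{d,S}$ has exactly one fixed point in $N$.
\end{lemma}

\begin{proof}
Take $u$ and $c$ from the definition of stability, and fix $c'\in(c,1)$. Give $\cP$ the metric $\sup_I|\Phi_P-\Phi_{P'}|/u$. Let $N$ be a small closed ball around $W$; it is convex and compact. By continuity, $T_Pu\le c'u$ for all $P\in N$ and all $(d,S)$ near $(d_0,S_0)$. By \eqref{eq:mvt} and the positivity of $T_P$, the map $\BP_{d,S}$ is $c'$-Lipschitz on $N$. If $(d,S)$ is close enough to $(d_0,S_0)$, it moves $W$ by less than $1-c'$ times the radius of $N$. It is then a contraction of $N$ into itself.
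\end{proof}

\begin{proposition}\label{prop:unique}
If $(r,\lambda)$ is admissible, then conclusions (a) and (b) of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
A $\preceq$-monotone orbit of BP converges, because the functions $\Phi$ converge pointwise and $\cP$ is compact. By continuity, its limit is a fixed point.

(a) Fix a non-trivial $S$. Every fixed point of $\BP_{d,S}$ is non-trivial, hence stable, hence isolated. By compactness there are finitely many for each $d$. Surround the fixed points at $d_0$ by disjoint neighbourhoods as in Lemma~\ref{lem:persist}. For $d$ near $d_0$, each neighbourhood contains exactly one fixed point, and by compactness there are no others. So the number of fixed points is locally constant on $[0,\infty)$. It equals one at $d=0$, and therefore it always equals one.

The orbits of $0$ and $\Id$ are monotone, so both converge to this fixed point. Every other orbit lies between them. Finally, $I(\sigma_\rho;\sigma_{L_k}\mid T_k,\omega_{T_k})$ is the difference between the capacities of $\BP_{d,S}^k(\Id)$ and $\BP^k_{d,S}(S)$. It tends to zero because capacity is continuous on $\cP$.

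(b) The operator $\BP_d$ cannot have two stable fixed points. Both would persist under a weak erasure survey, contradicting (a). So it has at most one non-trivial fixed point.

Suppose that $md\lambda^2\le1$ and that a non-trivial fixed point exists. By Lemma~\ref{lem:persist}, one also exists at some $d'<d$. At $d'$ the trivial fixed point is stable too, with $u=1$. This is a contradiction.

Suppose that $md\lambda^2>1$, and let $P$ be non-trivial. We have $\Phi_{B_s}\ge s$, and $T_{P'}1\to md\lambda^2$ as $P'\to0$. So \eqref{eq:mvt} gives $q(\BP_d(B_s))\ge s$ for all small $s>0$. Choose such an $s\le q(P)$. By \eqref{eq:bsc}, $B_s\preceq\BP_d(B_s)$ and $B_s\preceq P\preceq\Id$. The orbits of $B_s$ and $\Id$ are monotone and have non-trivial limits. These limits coincide, and the orbit of $P$ converges to the same point $P^*_d$. Continuity in $d$ follows from Lemma~\ref{lem:persist}.
\end{proof}

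\section{Fixed points of the special BOHT}\label{sec:special}
By Proposition~\ref{prop:unique}, Theorem~\ref{thm:main} follows once we check admissibility. We do so in the next three subsections. Throughout, $q=q(W)>0$.

\subsection{Case $r=3$}
Here \eqref{eq:excess} reads $\dot\alpha=2\lambda x_1x_2$ and $\dot\beta=0$. Condition on the magnitudes of the two inputs, which we now call $x_1,x_2\ge0$, and put $v=x_1x_2$. Let $\theta_+$ and $\theta_-$ be the values of $|\theta|$ when the signs agree and disagree:
\[
\theta_+=\frac{|\lambda|(x_1+x_2)}{1+\lambda v},\qquad\theta_-=\frac{|\lambda|\,|x_1-x_2|}{1-\lambda v}.
\]
By \eqref{eq:odds}, $\theta$ is monotone in each signed input, so $\theta_+\ge\theta_-$. Then \eqref{eq:var} gives
\[
\cE_W(y)=-\lambda\,\bE\Big[v\int_{\theta_-}^{\theta_+}tK_y(t)\,dt\Big].
\]
For $\lambda>0$ this is non-positive, and we take $\kappa=0$.

Let $\lambda=-\mu$ with $0<\mu\le\frac17$. Then $\theta_*\le\frac13$, so $K_y\le1.9$ in the integral. Also
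\[
\theta_+^2-\theta_-^2=4\mu^2v\,\frac{1+\mu^2v^2+\mu(x_1^2+x_2^2)}{(1-\mu^2v^2)^2}\le\frac{4\mu^2v}{(1-\mu)^2}.
\]
Hence $\cE_W\le3.8\mu^3q^2/(1-\mu)^2$. By \eqref{eq:U1}, $U_W1\ge\mu^2\bE(1+\mu x_1^2)^2\ge\mu^2$. We may therefore take
\[
\kappa=\frac{1.9\mu}{(1-\mu)^2}q^2\le1.9\cdot\frac7{36}q^2<\frac7{18}q^2\le\Big(\frac12-\theta_*^2\Big)q^2 .
\]
This proves case (i) of Theorem~\ref{thm:main}.

\subsection{Case $r=4$}

\begin{lemma}\label{lem:four}
For $r=4$ and $0<\lambda<1$, we have $\cE_W\le3.8\,\lambda^2\dfrac{(1-3\lambda)_+}{(1+3\lambda)^2}\,q^3$.
\end{lemma}

\begin{proof}
In terms of elementary symmetric polynomials, \eqref{eq:excess} reads $\dot\alpha=2\lambda e_2$ and $\dot\beta=2\lambda e_3$. Condition on the magnitudes of the inputs, and order them as $x_1\ge x_2\ge x_3\ge0$. Put
\[
p=x_1x_2x_3,\qquad e=x_1x_2+x_1x_3+x_2x_3 .
\]
By \eqref{eq:var}, the conditional excess is $\frac\lambda2\int_0^1K_y(t)\Sigma(t)\,dt$, where $\Sigma(t)$ is the sum of $e_3-te_2$ over those of the eight sign patterns that have $\theta>t$. Since $\bE p^2=q^3$, it suffices to prove the claimed bound for the conditional excess, with $p^2$ in place of $q^3$.

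\smallskip\noindent\emph{Step 1: the sign patterns.}
Let $\theta_0$ be the value of $\theta$ when all signs are positive, and let $\theta_j$ be its value when only $x_j$ is negated. By \eqref{eq:odds}, $\theta_0\ge\theta_3\ge\theta_2\ge|\theta_1|$. Adding the patterns in this order gives $\Sigma(t)=0$ for $t>\theta_0$ and
\[
\Sigma(t)=\begin{cases}
p-te,&\theta_3<t<\theta_0,\\
-2tx_1x_2,&\theta_2<t<\theta_3,\\
-p-t(x_1x_2+x_1x_3-x_2x_3),&|\theta_1|<t<\theta_2,\\
-2p\,\one\{\theta_1>0\},&0<t<|\theta_1| .
\end{cases}
\]
As $K_y\ge1$, we obtain
\begin{equation}\label{eq:step1}
\int_0^1K_y\Sigma\,dt\le\int_{\theta_3}^{\theta_0}(p-te)K_y(t)\,dt-p(\theta_1+\theta_2).
\end{equation}
This is non-positive if $p=0$, so assume $p>0$.

Put $v=x_1x_2$, $z=x_1+x_2$ and $M=(1+\lambda v)^2-\lambda^2x_3^2z^2>0$. Direct computation gives
\begin{equation}\label{eq:sumdiff}
\frac{\theta_0+\theta_3}2=\lambda z\,\frac{1+\lambda v-\lambda x_3^2(1+v)}M,\qquad
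\theta_0-\theta_3=2\lambda x_3\,\frac{(1+v)(1+\lambda v)-\lambda z^2}M .
\end{equation}

\smallskip\noindent\emph{Step 2: the top interval.}
We claim that
\[
(1+3\lambda)\big(1+\lambda v-\lambda x_3^2(1+v)\big)\ge(1+\lambda v)^2-4\lambda^2vx_3^2\ge M .
\]
The second inequality is $z^2\ge4v$. The first is linear in $x_3^2\in[0,v]$. It is clear at $x_3^2=0$, and at $x_3^2=v$ the difference of its two sides is $\lambda(3-2v-v^2)\ge0$. Also $ze=zv+x_3z^2\ge6p$. By \eqref{eq:sumdiff},
\begin{equation}\label{eq:mid}
p-e\,\frac{\theta_0+\theta_3}2\le p\,\frac{1-3\lambda}{1+3\lambda}.
\end{equation}

Let $t^*=p/e\le\frac13$. Since $K_y$ is non-decreasing, $(p-te)K_y(t)\le(p-te)K_y(t^*)$ for all $t\in[0,1]$. We also have $(p-te)K_y(t)\le p$. Indeed, for $t\le t^*$, convexity gives $K_y(t)\le1+3t$, while $p-te\le p(1-3t)$. Together with \eqref{eq:mid}, these bounds show that the integral on the right of \eqref{eq:step1} is at most $cp(\theta_0-\theta_3)$, where
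\[
c=\min\Big\{1,\;1.9\,\frac{(1-3\lambda)_+}{1+3\lambda}\Big\}.
\]
As $\theta_1+\theta_2\ge0$ and $c\le1$, it follows that
\begin{equation}\label{eq:step2}
\int_0^1K_y\Sigma\,dt\le cp\,(\theta_0-\theta_1-\theta_2-\theta_3).
\end{equation}
For $\lambda\ge\frac13$ we have $c=0$, and we are done.

\smallskip\noindent\emph{Step 3: the third difference.}
Let $\lambda<\frac13$ and $\delta=x_1-x_2\in[0,1-v]$, so that $z^2=\delta^2+4v$. Replacing $x_2$ by $-x_2$ in the formula for $\theta_0-\theta_3$ gives
\[
\theta_1+\theta_2=2\lambda x_3\,\frac{(1-v)(1-\lambda v)-\lambda\delta^2}{(1-\lambda v)^2-\lambda^2x_3^2\delta^2}.
\]
The numerators here and in \eqref{eq:sumdiff} are non-negative. Since $x_3z\le2v$, we have $M\ge(1+3\lambda v)(1-\lambda v)$. Thus
\[
\frac{\theta_0-\theta_1-\theta_2-\theta_3}{2\lambda x_3}\le
\frac{(1+v)(1+\lambda v)-\lambda(\delta^2+4v)}{(1+3\lambda v)(1-\lambda v)}-\frac{(1-v)(1-\lambda v)-\lambda\delta^2}{(1-\lambda v)^2}.
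\]
The right side increases with $\delta^2$. At $\delta=1-v$ it equals
\[
2v\,\frac{(1-\lambda)(1-2\lambda+\lambda v)}{(1+3\lambda v)(1-\lambda v)^2}\le\frac{2v}{1+3\lambda}.
\]
To check this last inequality, write it as
\[
(1+3\lambda)(1-\lambda)(1-2\lambda+\lambda v)\le(1+3\lambda v)(1-\lambda v)^2 .
\]
The left side is linear in $v$, and the right side is concave because $\lambda v\le\frac13$. There is equality at $v=1$, and at $v=0$ the inequality reads $1-7\lambda^2+6\lambda^3\le1$.

So $\theta_0-\theta_1-\theta_2-\theta_3\le4\lambda p/(1+3\lambda)$. Substituting in \eqref{eq:step2} and multiplying by $\lambda/2$ proves the lemma.
\end{proof}

For $\lambda\ge\frac13$ we take $\kappa=0$. Let $0<\lambda<\frac13$, so that $\theta_*=\frac{4\lambda}{1+3\lambda}<\frac23$. By \eqref{eq:U1},
\[
U_W1\ge\frac{\lambda^2(1-\lambda)^2}{(1+\lambda)^3}\,\bE(1+x_1'x_2')^2=\frac{\lambda^2(1-\lambda)^2(1+q^2)}{(1+\lambda)^3}.
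\]
By Lemma~\ref{lem:four}, we may take
\[
\kappa=\frac{19}{15}\,\ell\,\frac{q^3}{1+q^2},\qquad\ell=\frac{(1-3\lambda)(1+\lambda)^3}{(1+3\lambda)^2(1-\lambda)^2}.
\]
We have $\ell\le1-2\theta_*^2$, because
\[
(1+3\lambda)^2(1-\lambda)^2(1-2\theta_*^2-\ell)=4\lambda(1-7\lambda+15\lambda^2-5\lambda^3)\ge4\lambda\big(1-7\lambda+\tfrac{40}3\lambda^2\big)>0 .
\]
Using $\frac{q^2}6\ge\frac q4-\frac3{32}$, we also have
\[
(1+q^2)\Big(\frac1{2q}+\frac16\Big)\ge\frac1{2q}+\frac{3q}4+\frac7{96}\ge\sqrt{\frac32}+\frac7{96}>\frac{19}{15}.
\]
Hence $\kappa<(1-2\theta_*^2)(\frac{q^2}2+\frac{q^3}6)\le(\frac12-\theta_*^2)q^2+\frac{q^3}6$. This proves case (ii) of Theorem~\ref{thm:main}.

\subsection{Case $r\le5$, weak interaction}
Let $\xi(q)=\bE s_1^2=\sum_{k\text{ odd}}\binom mkq^k$. Then
\[
\bE[s_1(\cD s_1-s_1)]=q\xi'(q)-\xi(q),\qquad m\,\bE s_0(x',0)^2=\xi'(q)\ge m .
\]
As $\lambda\to0$, we have $g=\lambda s_1+O(\lambda^2)$ in $C^2([-1,1]^m)$, uniformly in $|y|\le1$. Every monomial in \eqref{eq:excess} contains at least two distinct variables $x_i,x_j$. If we multiply such a monomial by a function $f$ and average over the signs of $x_i$ and $x_j$, the result is at most $x_i^2x_j^2\|\partial_i\partial_jf\|_\infty$ in absolute value. So the first form of \eqref{eq:var}, together with \eqref{eq:U1}, gives
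\[
\cE_W\le\lambda^2\big(q\xi'(q)-\xi(q)+C|\lambda|q^2\big),\qquad mU_W1\ge\lambda^2\big(\xi'(q)-C|\lambda|\big),
\]
with $C$ independent of $W$ and $y$.

The ratio $(q\xi'-\xi)/\xi'$ equals $\frac{2q^3}{3+3q^2}$ for $r=4$ and $\frac{2q^3}{1+3q^2}$ for $r=5$. In both cases we may take $\kappa=\frac{2q^3}{1+3q^2}+C'|\lambda|q^2$. Now
\[
\frac{q^2}2+\frac{q^3}6-\frac{2q^3}{1+3q^2}=q^2\,\frac{3-11q+9q^2+3q^3}{6(1+3q^2)} .
\]
Since $q^3\ge\frac34q-\frac14$, the numerator is at least $9q^2-\frac{35}4q+\frac94$, which has negative discriminant. So the difference is at least a positive constant times $q^2$. As $\theta_*=O(|\lambda|)$, the pair $(r,\lambda)$ is admissible for small $|\lambda|$. This proves case (iii) and completes the proof of Theorem~\ref{thm:main}.

\subsection{Case $r\ge6$}
\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $\gamma=md\lambda^2$ stay bounded as $\lambda\to0$. Then $\theta_*=O(|\lambda|)$ and $d\,q(H(P))=\gamma\xi(q(P))/m+o(1)$. For each fixed $\omega$, the exponent in \eqref{eq:fourier} is $\eta=d\,q(H(P))(1+\omega^2)/2+o(1)$. By dominated convergence, uniformly in $P$ and $\gamma$,
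\begin{equation}\label{eq:gauss}
q(\BP_d(P))=\psi\big(\gamma\xi(q(P))/m\big)+o(1),\qquad\psi(Q):=1-\int e^{-Q(1+\omega^2)/2}\,\pi(d\omega).
\end{equation}

We need two values of the increasing function $\psi$. The function $\frac12\sech(\pi\omega/2)e^{-Q(1+\omega^2)/2}$ has Fourier transform $F(x)=e^{-Q/2}\bE\sech(x+\sqrt QZ)$, with $Z$ standard normal. From $2e^{-t}-2e^{-3t}\le\sech t\le2e^{-t}$ we get $0\le2e^{-x}-F(x)\le2e^{4Q-3x}$. By Poisson summation, for $Q\le1$ and with error below $10^{-5}$,
\[
1-\psi(Q)=F(0)\approx\tfrac12e^{-Q/2}+\sum_{j\ge1}\sech(\pi j/2)\,e^{-Q(1+j^2)/2}-\frac4{e^{2\pi}-1}.
\]
The last term is $0.007484$, and the other terms are as follows.
\[
\begin{array}{c|ccccc|c}
Q&j=0&j=1&j=2&j=3&j\ge4&\psi(Q)\\\hline
1/2&0.389400&0.241725&0.024716&0.001475&0.000054&0.3501\\
1&0.303265&0.146614&0.007081&0.000121&0.000001&0.5504
\end{array}
\]
Thus $\psi(\frac12)<q_1:=0.351$ and $\psi(1)>q_2:=0.55$.

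Consider the values of $\gamma$ with
\[
\gamma\xi(q_1)/m\le\tfrac12\qquad\text{and}\qquad\gamma\xi(q_2)/m\ge1 .
\]
For $r=6$ we have $\xi(q)/m=q+2q^3+q^5/5$. This is below $0.43856$ at $q_1$ and above $0.89281$ at $q_2$, so both conditions hold on $[1.121,1.14]$. In general, the ratio $\xi(q_2)/\xi(q_1)$ is the mean of $(q_2/q_1)^k$ under the weights $\binom mkq_1^k$ on odd $k$. These weights increase in likelihood ratio order with $m$. So the ratio exceeds $2$ for every $r\ge6$, and the two conditions hold on an interval $\Gamma_r$ of positive length.

For $\gamma\in\Gamma_r$ and small $|\lambda|$, \eqref{eq:gauss} shows that the sets $\{q\le q_1\}$ and $\{q\ge q_2\}$ are both invariant under $\BP_d$, with a margin. They remain invariant under $\BP_{d,S}$ for a weak erasure survey $S$. The posterior means of $\sigma_\rho$ with and without $\sigma_{L_k}$ then differ by at least $q_2-q_1$ in mean square, for every $k$. By Pinsker's inequality, boundary irrelevance fails.

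If $r=6$, then $\gamma>1$. As in the proof of Proposition~\ref{prop:unique}, the orbit of $B_s$ under $\BP_d$ increases to a non-trivial fixed point when $s$ is small. This fixed point has $q\le q_1$, whereas the orbit of $\Id$ decreases to one with $q\ge q_2$.
\end{proof}

\section{Applications}\label{sec:app}
We follow the reduction of Mossel, Neeman and Sly \cite{MNS16}, and use two known facts about the HSBM.
\begin{enumerate}[label=(F\arabic*),nosep]
\item For fixed $k$, the labelled depth-$k$ neighbourhood of a given vertex converges in total variation to the BOHT model up to depth $k$ \cite{PZ21,GP23a}.
\item If $(r-1)d\lambda^2>1$, there is a polynomial-time estimator whose $|\ov|$ exceeds a positive constant with probability $1-o(1)$ \cite{PZ21,SZ22}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:hsbm}]
\emph{Upper bound.} Fix $k$ and $\delta>0$, and put $\varphi(t)=\max\{-1,\min\{1,t/\delta\}\}$. Let $v$ be a uniform vertex, and let $U$ be the set of vertices at distance less than $k$ from $v$. Since $|t|\le\delta+t\varphi(t)$,
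\[
\bE|\ov(\hat\sigma)|\le\delta+\bE\big[\varphi(\ov(\hat\sigma))\,\hat\sigma_v\sigma_v\big].
\]
Dropping the terms indexed by $U$ from the overlap inside $\varphi$ changes the right side by $o(1)$. Therefore
\[
\bE|\ov(\hat\sigma)|\le\delta+\bE\big|\bE[\sigma_v\mid G,\sigma_{U^c}]\big|+o(1).
\]
The conditional law of $\sigma_U$ is proportional to the weights of the hyperedges that meet $U$, times a factor from the absent hyperedges. With high probability $|U|\le\log n$ and $|\sum_u\sigma_u|\le n^{2/3}$. That factor is then $e^{-d|U|+o(1)}$ for every value of $\sigma_U$. By (F1), the last expectation converges to $\bE|X|$ under $\BP_d^k(\Id)$. Let $k\to\infty$ and $\delta\to0$.

\smallskip\noindent\emph{Algorithm.} Fix a small $\eta>0$ such that $d'=(1-\eta)d$ is above the KS threshold. Put each hyperedge in $G''$ with probability $\eta$, and in $G'$ otherwise. Given $\sigma$, the two hypergraphs are independent up to total variation $o(1)$, since $r\ge3$. Let $4\rho_0$ be the constant in (F2) at degree $d'$.

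Whenever we run the estimator of (F2), we first permute the vertices at random. We then balance its output: if the output has mean $t\ge0$, we flip each $+1$ with probability $t/(1+t)$, and we act symmetrically if $t<0$. With high probability the result has mean $o(1)$ and $|\ov|\ge2\rho_0-o(1)$.

For two such labellings $\tau,\tau'$ computed from $G'$, Chebyshev's inequality gives
\begin{equation}\label{eq:test}
\frac1n\sum_{e\in G''}\sum_{u\ne u'\in e}\tau_u\tau'_{u'}=\eta(r-1)d\lambda\,\ov(\tau)\ov(\tau')+o(1)
\end{equation}
in probability. So $G''$ lets us estimate $|\ov(\tau)|$ and the relative sign of two overlaps.

Compute a reference labelling $\tau^0$ from $G'$, and put $\varsigma=\sgn\ov(\tau^0)$. For each vertex $v$, do the following.
\begin{enumerate}[nosep]
\item Delete from $G'$ the set $U$ of vertices at distance less than $k$ from $v$, and compute a labelling $\tau^v$ from what remains. Extend it arbitrarily to $U$.
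\item Using \eqref{eq:test}, align the sign of $\tau^v$ with $\tau^0$. Then resample a suitable fraction of its entries uniformly, so that $\ov(\tau^v)=\varsigma\rho_0+o(1)$.
\item If the depth-$k$ neighbourhood of $v$ in $G'$ is a hypertree, run BP on it, treating the values of $\tau^v$ at depth $k$ as outputs of $B_{\rho_0^2}$. Let $\hat\sigma_v$ be the sign of the result, with ties broken at random. Otherwise choose $\hat\sigma_v$ arbitrarily.
\end{enumerate}
This takes polynomial time.

Exploring the neighbourhood of $v$ examines only $r$-sets that meet $U$. Given the explored labelled neighbourhood, the remaining hypergraph is therefore, up to total variation $o(1)$, an HSBM in which a bounded number of labels are prescribed. So (F2) applies to it. Given all labels, its law is invariant under label-preserving permutations.

With high probability, $\varsigma\tau^v$ is the noisy version of whichever of the two signs of the Step 1 labelling has positive overlap. That choice depends only on the remaining hypergraph and its labels. Both $\sigma$ and $\tau^v$ have mean $o(1)$. Hence, given the labelled neighbourhood, the values $\varsigma\tau^v_u$ at depth $k$ are asymptotically independent outputs of $B_{\rho_0^2}$ with inputs $\sigma_u$.

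The output of BP is odd in its boundary data, so by (F1)
\[
\bE|\ov(\hat\sigma)|\ge\bE[\varsigma\hat\sigma_v\sigma_v]\longrightarrow\bE|X|,\qquad X\sim\BP_{d'}^k(B_{\rho_0^2}).
\]
By Theorem~\ref{thm:main}(b), this exceeds $\ov^*-\epsilon$ if $\eta$ is small and then $k$ is large.
\end{proof}

\section{Discussions}\label{sec:disc}
\paragraph{Disassortative models}
The constant $-\frac17$ for $r=3$ comes from our estimates, and we expect uniqueness down to $\lambda=-\frac13$. At that endpoint $\theta_*=1$ and the excess can be unbounded, so a different supersolution is needed. For $r=4$ some restriction should be necessary: numerical work predicts two non-trivial fixed points for hypergraph bicoloring \cite{GDSZ17,RSZ19}.

\paragraph{Arity five}
We expect uniqueness for $r=5$ and all $\lambda>0$. Together with Theorems~\ref{thm:main} and~\ref{thm:six}, this would show that assortative models have boundary irrelevance for all parameters exactly when $r\le5$. The restriction $\theta_*^2\le\frac12$ in Lemma~\ref{lem:gain}(ii) is one obstacle.

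\paragraph{Coexisting fixed points}
Theorem~\ref{thm:six} concerns the hypertree. We have not determined which of the coexisting fixed points gives the optimal overlap in the $6$-uniform HSBM, nor whether the more informative one is out of reach of efficient algorithms.

\end{document}
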